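\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dEPI}{\delta_{\mathrm{EPI}}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\sc #1.}}{\hfill$\Box$\par\medskip}

\title{Principal entropy powers in connected compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be independent random variables with finite entropies on a connected, compact and metrizable abelian group $G$. We factor the entropy power $e^{2h(X)}$ into principal entropy powers $N_1(X)\le N_2(X)\le\dots\le1$, determined by the entropies of the images of $X$ in the quotient tori of $G$, and we prove that
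$$e^{2h(X+Y)}\ge\prod_{i\ge1}\big[N_i(X)+N_i(Y)-N_i(X)N_i(Y)\big].$$
This analogue of Fiedler's determinant inequality has no constants depending on $G$, holds with side information, and is asymptotically sharp in every dimension. The proof combines the Harder--Narasimhan filtrations of $X$ and $Y$ with a second variation argument for strong data processing. We deduce entropy jump and stability bounds of optimal order and dimension-free rates for random walks. We also show that the worst-case speed of polarization on the circle at block length $N$ has exact order $(\log N)^{-1/2}$.
\end{abstract}

\section{Introduction}

\subsection{Shannon's inequality and determinants in $\R^n$}

For independent random vectors $X,Y$ in $\R^n$, the entropy power inequality (EPI) of Shannon and Stam~\cite{shannon,stam} reads
\begin{equation}\label{shannon}
e^{2h(X+Y)/n}\ge e^{2h(X)/n}+e^{2h(Y)/n},
\end{equation}
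where $h$ is the differential entropy in nats. For Gaussians with covariance matrices $A,B$, this is Minkowski's determinant inequality. More can be said when the eigenvalues $a_1\le\dots\le a_n$ of $A$ and $b_1\le\dots\le b_n$ of $B$ are known. The best possible bound is then Fiedler's inequality~\cite{fiedler},
\begin{equation}\label{fiedler}
\det(A+B)\ge\prod_{i=1}^n(a_i+b_i).
\end{equation}

\subsection{EPIs in compact abelian groups}

From now on, $G$ is a connected, compact and metrizable abelian group, and $\T=\R/\Z$. Entropy is taken with respect to Haar probability measure, so that
$$D(X):=-h(X)\ge0$$
is the relative entropy of $X$ from the uniform law. Similarly, $D(X|V):=-h(X|V)$.

Gavalakis, Kontoyiannis, Sriramu and Wagner~\cite{GKSW} studied the deficit
$$\dEPI:=h(X+Y)-\tfrac12h(X)-\tfrac12h(Y)$$
in this setting. They showed that $D(X)$ and $D(Y)$ are $O(\sqrt{\dEPI}\log(1/\dEPI))$ when $\dEPI$ is small. For $h(X)\le h(Y)$ they also proved that $h(X+Y)-h(Y)\ge cD(Y)$, with $c$ of order $e^{30h(X)}$. The same authors~\cite{SGKW} applied their estimates to Ar\i kan's polar transform~\cite{arikan}. They bounded the fraction of unpolarized indices at block length $N$ by $O((\log N)^{-1/12})$, noted that it can be $\Omega(1/\log N)$, and left open whether sharper entropy jumps hold.

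On the circle, Kesal~\cite{kesal} obtained bounds that approach~\eqref{shannon} with $n=1$ as the entropies tend to $-\infty$. In high dimensions, the closest result we know is the dimension-free logarithmic Sobolev inequality of Letwin, Reis and Rothvoss~\cite{LRR} for flat tori, under a stability hypothesis on the lattice. That result concerns the addition of infinitesimal Gaussian noise.

A difficulty in extending~\eqref{shannon} to $G$ is that the group does not determine the exponent $n$. On $\T^n$, a variable may be concentrated in $r$ coordinates and uniform in the others, and then it behaves as an $r$-dimensional one. A bound involving only $h(X)$ and $h(Y)$ is therefore limited by what happens on the circle. To see higher-dimensional behavior, the dimension has to be read from the variables themselves.

\subsection{Main results: An EPI for principal entropy powers}

By a \emph{projection of rank $m$} we mean a continuous surjective homomorphism $\pi:G\to\T^m$. For $X$ with finite entropy and integers $r\ge0$, let
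$$D_r(X):=\sup\{D(\pi X):\pi\text{ is a projection of rank at most }r\}.$$
This sequence increases from $D_0(X)=0$ to $D(X)$; see Section~\ref{prelim}.

\begin{definition}
Let $\overline D_r(X)$ be the least concave majorant of $r\mapsto D_r(X)$. The \emph{slopes} and the \emph{principal entropy powers} of $X$ are
$$\delta_i(X):=\overline D_i(X)-\overline D_{i-1}(X),\qquad N_i(X):=e^{-2\delta_i(X)},\qquad i\ge1.$$
Given side information $V$ with values in a standard Borel space, $\delta_i(X|V)$ and $N_i(X|V)$ are defined in the same way from $D(\pi X|V)$.
\end{definition}

Thus $0<N_1(X)\le N_2(X)\le\dots\le1$ and $\prod_iN_i(X)=e^{2h(X)}$. The first of these numbers is the infimum of $e^{2h(\pi X)/m}$ over all projections of rank $m\ge1$. If $X$ has independent coordinates in $\T^n$, then $N_1(X),\dots,N_n(X)$ are the entropy powers of the coordinates in increasing order.

Our main result is proved in Section~\ref{proofs}.

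\begin{theorem}[EPI for principal entropy powers]\label{main}
Let $X,Y$ be independent random variables on $G$ with finite entropies. For every $r\ge1$,
\begin{equation}\label{partial}
\prod_{i=1}^rN_i(X+Y)\ge\prod_{i=1}^r\big[N_i(X)+N_i(Y)-N_i(X)N_i(Y)\big].
\end{equation}
In particular,
\begin{equation}\label{EPI}
h(X+Y)\ge\frac12\sum_{i\ge1}\log\big[N_i(X)+N_i(Y)-N_i(X)N_i(Y)\big].
\end{equation}
If the pairs $(X,V)$ and $(Y,W)$ are independent and $h(X|V),h(Y|W)$ are finite, the same holds with $X$, $Y$ and $X+Y$ conditioned on $V$, $W$ and $(V,W)$, respectively.
\end{theorem}

The theorem is asymptotically sharp in every dimension. Take any $0<a_1\le\dots\le a_n$ and $0<b_1\le\dots\le b_n$. Let $X,Y$ have independent wrapped Gaussian coordinates in $\T^n$, with variances $\varepsilon a_i/(2\pi e)$ and $\varepsilon b_i/(2\pi e)$. For $r\le n$, both sides of~\eqref{partial} are asymptotic to $\varepsilon^r\prod_{i\le r}(a_i+b_i)$ as $\varepsilon\to0$, in agreement with~\eqref{fiedler}. The same scaling recovers~\eqref{shannon} for bounded random vectors. We do not claim sharpness near the uniform law, and we do not identify exact minimizers of $h(X+Y)$.

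The next two consequences sharpen the estimates of~\cite{GKSW} for connected groups.

\begin{corollary}[Entropy jumps]\label{jump}
Under the assumptions of Theorem~\ref{main}, with or without side information,
\begin{equation}\label{jumpeq}
h(X+Y)-h(Y)\ge N_1(X)D(Y)\ge e^{2h(X)}D(Y),
\end{equation}
and
\begin{equation}\label{scalar}
1-e^{2h(X+Y)}\le\big(1-e^{2h(X)}\big)\big(1-e^{2h(Y)}\big).
\end{equation}
\end{corollary}

The exponent $2$ in~\eqref{jumpeq} is optimal, as one sees by adding a narrow wrapped Gaussian to a variable with a smooth positive density on $\T$. The coefficient $N_1(X)$ can stay bounded below while $e^{2h(X)}$ is exponentially small in the dimension. Kesal~\cite{kesal} mentions a manuscript that reports a superadditive transform of the entropy on compact Lie groups. We have not seen it, and we claim no priority for the scalar bound~\eqref{scalar}.

\begin{corollary}[Stability]\label{stab}
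Let $X,Y$ be independent random variables on $G$ with finite entropies.
\begin{itemize}
\item[$(i)$] If $\dEPI<\frac12\log2$, then $D(X)+D(Y)\le-\log(2-e^{2\dEPI})$.
\item[$(ii)$] For any value of $\dEPI$, there is a projection $\pi$ of some rank $m\ge0$ with
$$m+[h(\pi X)-h(X)]+[h(\pi Y)-h(Y)]\le7\dEPI.$$
\end{itemize}
\end{corollary}

The bound in $(i)$ is $2\dEPI+O(\dEPI^2)$. Its leading constant is optimal because $D(X)+D(Y)\ge2\dEPI$ always holds, and narrow wrapped Gaussians show that the threshold $\frac12\log2$ is optimal too.

Finally, we turn to polarization. Let $Y$ take values in $G$, with side information $W$ and $I_0:=D(Y|W)<\infty$. One polar step takes two independent copies of $(Y,W)$ and forms either
$$\big(Y_1+Y_2,\,(W_1,W_2)\big)\qquad\text{or}\qquad\big(Y_2,\,(W_1,W_2,Y_1+Y_2)\big).$$
We call these the minus and plus steps. Let $I_k$ be the value of $D(\cdot|\cdot)$ after $k$ steps chosen by fair coin tosses. Then $\PP(I_k\ge\varepsilon)$ is the fraction of unpolarized indices at block length $N=2^k$ considered in~\cite{SGKW}.

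\begin{theorem}[Speed of polarization]\label{polar}
For $0<\varepsilon\le1$ and $k\ge1$,
$$\PP(I_k\ge\varepsilon)\le\frac{100(1+I_0)}{\varepsilon\sqrt k}.$$
Suppose also that $G=\T$, that $I_0>0$, and that the conditional densities of $Y$ given $W$ are positive and $C^1$, with finite average Fisher information. Then $\liminf_{k\to\infty}\sqrt k\,\PP(I_k\ge\varepsilon)>0$.
\end{theorem}

The lower bound covers the cosine channel simulated in~\cite{SGKW}, where moderate block lengths suggested a rate closer to $1/k$. Theorem~\ref{polar} is proved in Section~\ref{applications}, after a convergence rate for random walks.

To prove Theorem~\ref{main}, we split a torus along a canonical filtration and then rule out an extremal counterexample on each piece. This plan follows the proof of the reverse Minkowski theorem by Regev and Stephens-Davidowitz~\cite{RSD}, and the use of critical subspaces for Brascamp--Lieb inequalities~\cite{BCCT}. Gowers, Green, Manners and Tao~\cite{GGMT} also obtain a subgroup from the extremizer of an entropy functional. The main steps specific to our problem are the second variation bound in Lemma~\ref{second} and the comparison of two different filtrations in Section~\ref{proofs}.

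\section{Lower bounds along canonical flags}

\subsection{Preliminaries}\label{prelim}

We use freely the chain rule for $D$ and its weak lower semicontinuity. Conditioning increases $D$, while projecting or adding an independent variable decreases it.

The dual of $G$ is countable and torsion-free~\cite{HR}, so it is an increasing union of finitely generated free groups. These define projections $\pi_l$ such that every projection factors through $\pi_l$ for large $l$. The $\sigma$-algebras of the $\pi_l$ increase and generate the Borel $\sigma$-algebra, so $D(\pi_lX|V)\uparrow D(X|V)$. In particular, $D_r(X|V)\uparrow D(X|V)$. For fixed $r$ we have $D_r(\pi_lX|V)\uparrow D_r(X|V)$. Least concave majorants commute with increasing limits, and hence
\begin{equation}\label{approx}
\delta_i(\pi_lX|V)\to\delta_i(X|V)\qquad\text{for each }i.
\end{equation}

For $x,y\ge0$, define
$$F(x,y):=-\tfrac12\log(a+b-ab),\qquad a=e^{-2x},\quad b=e^{-2y}.$$
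This function is symmetric, $F(0,y)=0$, and
\begin{equation}\label{dF}
\partial_1F(x,y)=1-\frac b{a+b-ab}\in[0,1-b].
\end{equation}
The derivative in~\eqref{dF} is nonincreasing in $x$ and nondecreasing in $y$. Thus $F$ is nondecreasing and concave in each variable separately, and $\partial_1\partial_2F\ge0$.

For the rest of this subsection, $G=\T^n$ and a subspace means a linear subspace of $\Q^n$. For a subspace $A$, a basis of the lattice $A\cap\Z^n$ forms the rows of a projection $\pi_A$ of rank $\dim A$. Put
$$d_X(A):=D(\pi_AX|V),\qquad d_Y(A):=D(\pi_AY|W).$$
These numbers do not depend on the basis, and they are nondecreasing in $A$. Every projection whose rows span $A$ factors through $\pi_A$. Therefore $D_r(X|V)=\sup_{\dim A=r}d_X(A)$ for $r\le n$, and $\delta_i(X|V)=0$ for $i>n$.

\begin{lemma}[Supermodularity]\label{super}
For all subspaces $A,B$,
$$d_X(A+B)+d_X(A\cap B)\ge d_X(A)+d_X(B).$$
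\end{lemma}

\begin{pf}
Extend a basis of $A\cap B\cap\Z^n$ to bases of $A\cap\Z^n$ and $B\cap\Z^n$. Then $\pi_AX=(X_0,X_1)$ and $\pi_BX=(X_0,X_2)$, where $X_0=\pi_{A\cap B}X$. The union of these bases is linearly independent and spans $A+B$. Hence
$$d_X(A+B)\ge D(X_0,X_1,X_2|V)\ge d_X(A)+d_X(B)-d_X(A\cap B),$$
the last step being $I(X_1;X_2|X_0,V)\ge0$.
\end{pf}

The following is the Harder--Narasimhan construction~\cite{HN}. See~\cite[Section~1.3]{BdS} for its form on Grassmannians. We include a proof, since $d_X$ may take infinitely many values.

\begin{lemma}[Canonical flag]\label{flag}
Let $\xi_1>\dots>\xi_p$ be the distinct values among $\delta_1(X|V),\dots,\delta_n(X|V)$.
\begin{itemize}
\item[$(i)$] There are subspaces $0=A_0\subset\dots\subset A_p=\Q^n$ such that $\dim(A_j/A_{j-1})$ is the multiplicity of $\xi_j$, and
$$d_X(B)-d_X(A_{j-1})\le\xi_j\dim(B/A_{j-1})\qquad\text{for all }B\supset A_{j-1},$$
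with equality for $B=A_j$.
\item[$(ii)$] For every subspace $C$ and every $i$, $\delta_i(\pi_CX|V)\le\delta_i(X|V)$.
\end{itemize}
\end{lemma}

\begin{pf}
Fix $\lambda\ge0$, and put $d^\lambda(A)=d_X(A)-\lambda\dim A$ and $M=\sup d^\lambda$. Let $r$ be the number of $i\le n$ with $\delta_i(X|V)\ge\lambda$. Then $r$ is the largest maximizer of $\overline D_s-\lambda s$ over $0\le s\le n$. It is an endpoint or a corner, so $D_r=\overline D_r$. Thus the supremum of $d^\lambda$ in dimension $r$ is $M$, while in larger dimensions $d^\lambda\le M-\theta$ for some $\theta>0$.

Two distinct subspaces of dimension $r$ with $d^\lambda>M-\theta/2$ would have a sum with $d^\lambda>M-\theta$, by Lemma~\ref{super}. So $M$ is attained at a subspace $A(\lambda)$ of dimension $r$.

Suppose $d^\lambda(B)\ge d^\lambda(B')$ for all $B'\subset B$. Lemma~\ref{super} gives $d^\lambda(A(\lambda)+B)\ge M$, and hence $B\subset A(\lambda)$. This shows that the subspaces $A_j:=A(\xi_j)$ are nested. Since $d_X(A_j)=\overline D_{\dim A_j}$, both $A_{j-1}$ and $A_j$ maximize $d^{\xi_j}$, which is $(i)$.

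For $(ii)$, take $B$ to be the subspace that this construction gives for the restriction of $d_X$ to $C$. The inclusion $B\subset A(\lambda)$ shows that $\pi_CX$ has no more slopes $\ge\lambda$ than $X$ does.
\end{pf}

Given a flag $0=A_0\subset\dots\subset A_p=\Q^n$, choose a basis of $\Z^n$ adapted to it. This splits $X$ and $Y$ into blocks, with $\pi_{A_j}X=(X_1,\dots,X_j)$ and likewise for $Y$. The chain rule and further conditioning give
\begin{equation}\label{chain}
D(X+Y|V,W)\le\sum_{j=1}^pD(X_j+Y_j|V_j,W_j),
\end{equation}
where $V_j=(V,\pi_{A_{j-1}}X)$ and $W_j=(W,\pi_{A_{j-1}}Y)$. The pairs $(X_j,V_j)$ and $(Y_j,W_j)$ are independent. Subspaces for the $j$th block correspond to subspaces $B$ between $A_{j-1}$ and $A_j$. By the chain rule, the function attached to $(X_j,V_j)$ is $d_X(B)-d_X(A_{j-1})$, and similarly for $Y$.

\subsection{Proofs}\label{proofs}

The analytic input is the next proposition. Its proof, in Section~\ref{sdpi}, uses none of the results that are derived from it here.

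\begin{proposition}\label{key}
Let $(X,V)$ and $(Y,W)$ be independent, with $X,Y\in\T^n$ and $D(X|V)<\infty$. Suppose $D(\pi Y|W)\le\eta m$ for every $m$ and every projection $\pi$ of rank $m$. Then
$$D(X+Y|V,W)\le nF\big(D(X|V)/n,\eta\big).$$
\end{proposition}

We first upgrade it so that one variable may be resolved along an arbitrary flag.

\begin{lemma}\label{oneflag}
Let $G=\T^n$ in the setting of Theorem~\ref{main}, and suppose $d_X(A)\le\xi\dim A$ for all $A$. Let $0=C_0\subset\dots\subset C_q=\Q^n$ be subspaces, with repetitions allowed, and let $\eta_1\ge\dots\ge\eta_q\ge0$. Put
$$r_k=\dim(C_k/C_{k-1}),\qquad v_k=d_Y(C_k)-d_Y(C_{k-1}),\qquad\beta_k=\partial_2F(\xi,\eta_k).$$
Then
$$D(X+Y|V,W)\le\sum_{k=1}^q\big[r_kF(\xi,\eta_k)+\beta_k(v_k-\eta_kr_k)\big].$$
\end{lemma}

\begin{pf}
Let $(B_l)$ be the canonical flag of $Y$, with slopes $\zeta_l$ and multiplicities $s_l$. Put $u_l=d_X(B_l)-d_X(B_{l-1})$. By Lemma~\ref{flag}$(i)$, Proposition~\ref{key} applies to each term of~\eqref{chain} for this flag. Using concavity as well, we get
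$$D(X+Y|V,W)\le\sum_ls_lF(u_l/s_l,\zeta_l)\le\sum_ls_lF(\xi,\zeta_l)+\sum_l\partial_1F(\xi,\zeta_l)(u_l-\xi s_l).$$
The weights $\partial_1F(\xi,\zeta_l)$ are nonnegative and nonincreasing in $l$, and the partial sums of $u_l-\xi s_l$ are nonpositive. By summation by parts, the last sum is at most zero. Hence, with $y_i=\delta_i(Y|W)$,
$$D(X+Y|V,W)\le\sum_{i=1}^nF(\xi,y_i).$$

Let $v'_k$ be the sum of the $y_i$ over $\dim C_{k-1}<i\le\dim C_k$. Concavity bounds the right-hand side by $\sum_k[r_kF(\xi,\eta_k)+\beta_k(v'_k-\eta_kr_k)]$. The partial sums of $v'_k-v_k$ are nonnegative, the full sum is zero, and $\beta_k$ is nondecreasing in $k$. A second summation by parts gives $\sum_k\beta_kv'_k\le\sum_k\beta_kv_k$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Write $x_i=\delta_i(X|V)$ and $y_i=\delta_i(Y|W)$. The claim is that
\begin{equation}\label{goal}
\overline D_r(X+Y|V,W)\le\sum_{i=1}^rF(x_i,y_i)\qquad\text{for all }r.
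\end{equation}
By~\eqref{approx} we may assume $G=\T^n$. We first take $r=n$, so that the left-hand side is $D(X+Y|V,W)$.

Let $(A_j)_{j\le p}$ and $(B_k)_{k\le q}$ be the canonical flags of $X$ and $Y$, with slopes $\xi_j$ and $\eta_k$. As for any two flags, there is a basis of $\Q^n$ in which every $A_j$ and every $B_k$ is a coordinate subspace. Say that a basis vector $e$ has type $(j,k)$ if these are the least indices with $e\in A_j$ and $e\in B_k$, and write $\eta(e)=\eta_k$. Let $r_{jk}$ be the number of basis vectors of type $(j,k)$. For coordinate subspaces $C$, define
$$\Gamma(C):=d_Y(C)-\sum_{e\in C}\eta(e),$$
where the sum is over basis vectors.

The function $\Gamma$ is supermodular, and $\Gamma(B_k)=0$ for all $k$. By Lemmas~\ref{super} and~\ref{flag},
\begin{align*}
d_Y(C\cap B_k)-d_Y(C\cap B_{k-1})&\le d_Y\big((C\cap B_k)+B_{k-1}\big)-d_Y(B_{k-1})\\
&\le\eta_k\dim\big((C\cap B_k)/(C\cap B_{k-1})\big).
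\end{align*}
Summing over $k$ shows that $\Gamma\le0$. It follows that
\begin{equation}\label{mono}
\Gamma(C+B_k)\ge\Gamma(C)+\Gamma(B_k)-\Gamma(C\cap B_k)\ge\Gamma(C).
\end{equation}

Now use~\eqref{chain} along $(A_j)$. To its $j$th term, apply Lemma~\ref{oneflag} with $\xi=\xi_j$ and the flag $C_{jk}:=A_{j-1}+(A_j\cap B_k)$. Writing $\beta_{jk}=\partial_2F(\xi_j,\eta_k)$, we obtain
\begin{equation}\label{twoflags}
D(X+Y|V,W)\le\sum_{j,k}r_{jk}F(\xi_j,\eta_k)+\sum_{j,k}\beta_{jk}\big[\Gamma(C_{jk})-\Gamma(C_{j,k-1})\big].
\end{equation}
The first sum equals $\sum_iF(x_i,y_{\sigma(i)})$ for some permutation $\sigma$. Because $\partial_1\partial_2F\ge0$, undoing an inversion of $\sigma$ cannot decrease it. So it is at most $\sum_iF(x_i,y_i)$.

We claim that the second sum is nonpositive. The numbers $\beta_{jk}\ge0$ are nonincreasing in $j$ and nondecreasing in $k$. So for each $t\ge0$ there are $0=\kappa_0\le\kappa_1\le\dots\le\kappa_p\le q$ such that $\beta_{jk}>t$ exactly when $k>\kappa_j$. Then
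\begin{align*}
\sum_{j,k:\,\beta_{jk}>t}\big[\Gamma(C_{jk})-\Gamma(C_{j,k-1})\big]
&=\sum_j\big[\Gamma(A_j)-\Gamma(C_{j\kappa_j})\big]\\
&\le\sum_j\big[\Gamma(A_j+B_{\kappa_j})-\Gamma(A_{j-1}+B_{\kappa_j})\big]\\
&\le\sum_j\big[\Gamma(A_j+B_{\kappa_j})-\Gamma(A_{j-1}+B_{\kappa_{j-1}})\big].
\end{align*}
The first inequality is supermodularity for $A_j$ and $A_{j-1}+B_{\kappa_j}$, whose intersection is $C_{j\kappa_j}$. The second is~\eqref{mono}. The last sum telescopes to $\Gamma(\Q^n)-\Gamma(0)=0$. Integrating over $t$ proves the claim, and~\eqref{twoflags} gives~\eqref{goal} for $r=n$.

Apply this case to $\pi_CX$ and $\pi_CY$, for any subspace $C$. By Lemma~\ref{flag}$(ii)$,
$$D(\pi_C(X+Y)|V,W)\le\sum_{i\le\dim C}F(x_i,y_i).$$
The terms $F(x_i,y_i)$ are nonnegative and nonincreasing. Hence the right-hand side of~\eqref{goal} is a concave majorant of $D_r(X+Y|V,W)$, which proves~\eqref{goal} for all $r$. Letting $r\to\infty$ gives~\eqref{EPI}.
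\end{pf}

We pause to justify the examples in the introduction. A projection $\pi$ of rank $m$ on $\T^n$ has a set $S$ of $m$ independent columns. Conditioning on the other coordinates gives
\begin{equation}\label{coords}
D(\pi X)\le D(X_S|X_{S^c}).
\end{equation}
For independent coordinates, $D_r(X)$ is therefore the sum of the $r$ largest $D(X_i)$, as was claimed.

Next let $X,Y$ be bounded vectors in $\R^n$ with finite entropies, and reduce $\varepsilon X,\varepsilon Y$ modulo $\Z^n$. For both variables,~\eqref{coords} gives $D_r\le r\log(1/\varepsilon)+O(1)$, while $D_n=n\log(1/\varepsilon)+O(1)$. So $N_1,\dots,N_n$ are $O(\varepsilon^2)$, and the product terms in~\eqref{EPI} are negligible as $\varepsilon\to0$. Superadditivity of the geometric mean then yields~\eqref{shannon}.

\begin{pf}[Proof of Corollary~\ref{jump}]
By~\eqref{dF} and symmetry, $F(x_i,y_i)\le(1-N_1(X))y_i$. Summing over $i$ gives~\eqref{jumpeq}. For~\eqref{scalar}, take independent events $E_i,E'_i$ with probabilities $1-N_i(X)$ and $1-N_i(Y)$. By~\eqref{EPI}, the left-hand side of~\eqref{scalar} is at most $\PP(\bigcup_i(E_i\cap E'_i))$. This is at most $\PP(\bigcup_iE_i)\PP(\bigcup_iE'_i)$, which is the right-hand side.
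\end{pf}

\begin{pf}[Proof of Corollary~\ref{stab}]
Let $\psi(s)=\frac12\log(2-e^{-s})$. This function is concave and increasing, with $\psi(0)=0$ and $\psi(2)>0.3$. From~\eqref{EPI} and $a+b\ge2\sqrt{ab}$,
$$\dEPI\ge\sum_i\psi(x_i+y_i)\ge\psi\big(D(X)+D(Y)\big).$$
This gives $(i)$, and also $(ii)$ when $\dEPI=0$. In general,
$$\inf_r\big[r+D(X)-D_r(X)\big]=\inf_r\big[r+D(X)-\overline D_r(X)\big]=\sum_i\min\{x_i,1\},$$
and the same holds for $Y$. Moreover,
$$\min\{x_i,1\}+\min\{y_i,1\}\le\min\{x_i+y_i,2\}\le\tfrac{20}3\psi(x_i+y_i).$$
So if $\dEPI>0$, there are projections $\pi',\pi''$ of ranks $m',m''$ with
$$m'+m''+D(X)-D(\pi'X)+D(Y)-D(\pi''Y)\le7\dEPI.$$
The image of $(\pi',\pi'')$ is a torus of dimension at most $m'+m''$. Let $\pi$ be this map onto its image.
\end{pf}

\section{Entropy jumps and their applications}\label{applications}

Our first application is to random walks. The bound tracks each principal entropy power separately, with its own rate.

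\begin{corollary}[Rates of convergence]\label{rates}
Let $S_k$ be the sum of $k$ independent copies of a random variable $X$ on $G$ with finite entropy. Then
$$D(S_k)\le-\frac12\sum_{i\ge1}\log\big[1-(1-N_i(X))^k\big]\le(1-N_1(X))^{k-1}D(X).$$
\end{corollary}

\begin{pf}
Put $x_i=\delta_i(X)$, $q_i=1-N_i(X)$ and $z_{i,k}=-\frac12\log(1-q_i^k)$, so that $z_{i,k+1}=F(z_{i,k},x_i)$. We show by induction that $\overline D_r(S_k)\le\sum_{i\le r}z_{i,k}$ for all $r$. There is equality for $k=1$. By~\eqref{goal} and concavity,
$$\overline D_r(S_{k+1})\le\sum_{i\le r}z_{i,k+1}+\sum_{i\le r}\partial_1F(z_{i,k},x_i)\big[\delta_i(S_k)-z_{i,k}\big].$$
The weights here equal $1-(1+q_i+\dots+q_i^k)^{-1}$, so they are nonnegative and nonincreasing in $i$. By summation by parts and the induction hypothesis, the last sum is nonpositive. Letting $r\to\infty$ gives the first bound. The second follows from $z_{i,k+1}\le q_iz_{i,k}$.
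\end{pf}

\begin{pf}[Proof of Theorem~\ref{polar}]
By the chain rule, a polar step changes $x=I_j$ to $x\pm\Delta$ for some $\Delta\le x$, so $(I_j)$ is a martingale. The conditional form of~\eqref{scalar} gives $\Delta\ge\psi(2x)\ge0.3\min\{x,1\}$. Let $M=\sqrt k$ and consider the nonnegative concave function
$$\omega(x)=\int_0^M\min\{x,t\}\,(1+1/t)\,dt\le1+2Mx.$$
For $0<x\le M$, we have $-\omega''\ge1+1/x$ on $(x-\Delta,x)$. Hence
$$\omega(x)-\frac{\omega(x+\Delta)+\omega(x-\Delta)}2\ge\frac{\Delta^2}4\Big(1+\frac1x\Big)\ge\frac{\min\{x,1\}}{45}.$$
Taking expectations and summing gives $\sum_{j<k}\E[\min\{I_j,1\};I_j\le M]\le45(1+2MI_0)$. Also $\PP(I_j>M)\le I_0/M$, and $u_j:=\E\min\{I_j,1\}$ is nonincreasing by Jensen's inequality. Therefore
$$u_k\le\frac{45}k+\frac{91I_0}{\sqrt k},$$
and Markov's inequality gives the upper bound.

For the lower bound, let $J_j$ be the average conditional Fisher information after $j$ steps. Let $s_1,s_2$ be the conditional scores of the two copies in a polar step. They are independent and centered. After a plus step the score is $s_2-s_1$. After a minus step it is a conditional expectation of $(s_1+s_2)/2$, as in Stam's argument~\cite{stam}. Thus $J_j\le2^{R_j}J_0$, where $R_j$ is the simple random walk counting plus steps minus minus steps.

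A positive $C^1$ density $f$ on $\T$ satisfies $\max f\le1+\int|f'|\le1+(\int f'^2/f)^{1/2}$. By Jensen's inequality,
$$I_j\le\log\big(1+2^{R_j/2}\sqrt{J_0}\big).$$
Choose an integer $a\ge1$ with $\log(1+2^{-a/2}\sqrt{J_0})\le I_0/2$, and let $\tau$ be the hitting time of $-a$ by $(R_j)$. Optional stopping gives $\E[I_k;\tau\le k]\le I_0/2$. On $\{\tau>k\}$ we have $I_k\le(1+I_0)(R_k+a)$. Since $\PP(\tau>j)=O(j^{-1/2})$,
$$\E[(R_k+a)^2;\tau>k]=a^2+\E\min\{\tau,k\}=O(\sqrt k).$$
Finally, $\E[I_k;I_k<\varepsilon]\le u_k\to0$. By the Cauchy--Schwarz inequality,
$$I_0/2-o(1)\le\E[I_k;\,I_k\ge\varepsilon,\,\tau>k]\le O(k^{1/4})\,\PP(I_k\ge\varepsilon)^{1/2},$$
which is the lower bound.
\end{pf}

\subsection{Strong data processing via a second variation}\label{sdpi}

It remains to prove Proposition~\ref{key}. In the next two lemmas we assume that the conditional densities $g_w$ of $Y$ given $W=w$ are smooth on $\T^n$. We also assume that they are bounded away from zero, with bounded derivatives of each order, uniformly in $w$.

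For a density $f$, write $D(f)=\int f\log f$, $\rho_w=f*g_w$, and
$$\Phi(f):=\E\int\rho_W\log\rho_W.$$
Thus $\Phi(f)=D(X+Y|W)$ when $X$ has density $f$. For bounded measurable $\varphi=\varphi_w(z)$, put $P\varphi(x)=\E\varphi_W(x+Y)$. The operator $P$ commutes with translations. Define
$$c(\alpha):=\sup_{f:\,D(f)<\infty}\big\{\Phi(f)-\alpha D(f)\big\},\qquad0\le\alpha\le1.$$
This function is finite, convex and lower semicontinuous, and hence continuous on $[0,1]$.

The first lemma uses the usual variational duality for relative entropy.

\begin{lemma}\label{first}
Let $0<\alpha<1$. The supremum $c(\alpha)$ is attained by a smooth positive density $f$. For $a,b\in\R^n$, put
$$m_f(a,b)=\int\frac{f(x+a)f(x+b)}{f(x)}\,dx,\qquad m_\rho(a,b)=\E\,m_{\rho_W}(a,b).$$
Then $m_\rho(a,b)\ge m_f(a,b)^\alpha$.
\end{lemma}

\begin{pf}
The probability measures on $\T^n$ form a weakly compact set, on which $\Phi$ is continuous and $D$ is lower semicontinuous. So a maximizer $f$ exists. For every density $\tilde f$ with finite entropy and every bounded $\varphi$, the Gibbs variational principle gives
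\begin{equation}\label{gibbs}
\int\tilde f\,P(\log\rho+\varphi)-\log\E\int\rho_We^{\varphi_W}\le\Phi(\tilde f)\le\alpha D(\tilde f)+c(\alpha).
\end{equation}
For $\varphi=0$ and $\tilde f=f$ there is equality throughout. Thus $f$ maximizes $\int\tilde fP\log\rho-\alpha D(\tilde f)$, with value $c(\alpha)$. The unique maximizer of this expression is the Gibbs density, so
\begin{equation}\label{EL}
\alpha\log f=P\log\rho-c(\alpha).
\end{equation}
In particular, $f$ is smooth and positive. Taking $\tilde f$ proportional to $fe^{P\varphi/\alpha}$ in~\eqref{gibbs} now yields
$$\Big(\int fe^{P\varphi/\alpha}\Big)^\alpha\le\E\int\rho_We^{\varphi_W}.$$
Choose $\varphi_w(z)=\log[\rho_w(z+a)\rho_w(z+b)/\rho_w(z)^2]$. By~\eqref{EL}, we have $e^{P\varphi(x)/\alpha}=f(x+a)f(x+b)/f(x)^2$, and the result follows.
\end{pf}

The dimension enters through the next lemma. The Fisher information matrix is only required to be nonsingular, with no bound on its eigenvalues.

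\begin{lemma}\label{second}
Let $f$ be as in Lemma~\ref{first}, and suppose that $J=\int\nabla f\,\nabla f^{T}/f$ is nonsingular. Then, as $s\to0$,
$$c(\alpha+s)+c(\alpha-s)-2c(\alpha)\ge\frac{ns^2}{2\alpha(1-\alpha)}-O(|s|^3).$$
\end{lemma}

\begin{pf}
Choose a basis $e_1,\dots,e_n$ of $\R^n$ that is orthonormal for $J$, and let $L=\sum_i\partial_{e_i}^2$. We first show that
\begin{equation}\label{Q}
Q:=\E\int\frac{(L\rho_W)^2}{\rho_W}-\alpha\int\frac{(Lf)^2}f\ge-2n\alpha(1-\alpha).
\end{equation}
Let $a,b$ range over the $2n$ vectors $\pm\varepsilon e_i$. Then $Lf$ is the uniform limit of $\varepsilon^{-2}\sum_a[f(\cdot+a)-f]$ as $\varepsilon\to0$, and
$$\int\frac{[f(\cdot+a)-f]\,[f(\cdot+b)-f]}f=m_f(a,b)-1.$$
The same statements hold for $\rho_w$, uniformly in $w$. Therefore
$$Q=\lim_{\varepsilon\to0}\varepsilon^{-4}\sum_{a,b}\big[m_\rho(a,b)-1-\alpha(m_f(a,b)-1)\big].$$
Now $m_f(a,b)=1+a^TJb+O(\varepsilon^3)$. By Lemma~\ref{first}, each summand is at least
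$$m_f^\alpha-1-\alpha(m_f-1)=-\tfrac12\alpha(1-\alpha)(a^TJb)^2+O(\varepsilon^5).$$
Since $\sum_{a,b}(a^TJb)^2=4n\varepsilon^4$, this proves~\eqref{Q}.

For small $t$ of either sign, $f_t=f+tLf$ is a positive density. At $t=0$, the function $\Phi(f_t)-\alpha D(f_t)$ has first derivative zero, by maximality, and second derivative $Q$. Integration by parts gives $\int Lf\log f=-n$, so $D(f_t)=D(f)-nt+O(t^2)$. Using $f_t$ in the definition of $c(\alpha+s)$, we obtain
$$c(\alpha+s)\ge c(\alpha)-sD(f)+nst-n\alpha(1-\alpha)t^2-O(|t|^3+|s|t^2).$$
Take $t=s/(2\alpha(1-\alpha))$, and add the resulting bounds for $s$ and $-s$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{key}]
If $\eta=0$, then $Y$ is uniform given $W$ and the claim is trivial. Otherwise, put $b=e^{-2\eta}$ and
$$\gamma(\alpha)=\frac12\Big[(1-\alpha)\log\frac{1-\alpha}b+\alpha\log\frac\alpha{1-b}\Big]\qquad\text{for }0\le\alpha\le1-b,$$
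with $\gamma(\alpha)=0$ for $1-b\le\alpha\le1$. The function $\gamma$ is nonnegative, continuous on $[0,1]$ and $C^1$ on $(0,1)$, and $\gamma(0)=\eta$. Away from the point $1-b$, its second derivative is either $1/(2\alpha(1-\alpha))$ or zero.

We claim that, for every $X$ with finite entropy that is independent of $(Y,W)$,
\begin{equation}\label{linear}
D(X+Y|W)\le\alpha D(X)+n\gamma(\alpha),\qquad0\le\alpha\le1.
\end{equation}
This implies the proposition. Indeed, apply~\eqref{linear} given $V$ and average. Then take $\alpha=\partial_1F(x,\eta)$, where $x=D(X|V)/n$. With $a=e^{-2x}$ and $S=a+b-ab$, we have $1-\alpha=b/S$ and $\alpha=a(1-b)/S$. Hence $\alpha x+\gamma(\alpha)=-\frac12\log S=F(x,\eta)$.

We prove~\eqref{linear} by induction on $n$, the case $n=0$ being trivial. Adding an independent wrapped Gaussian to $Y$ preserves the hypothesis and gives the regularity assumed above. By lower semicontinuity and Fatou's lemma, we may let its variance tend to zero at the end. So it suffices to show that $c\le n\gamma$ under that regularity assumption.

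At the endpoints, $c(0)\le D(Y|W)\le n\gamma(0)$ and $c(1)\le0$. Suppose that $c>n\gamma$ somewhere. Then, for some small $\theta>0$, the continuous function
$$K(\alpha)=c(\alpha)-n\gamma(\alpha)-\theta\alpha(1-\alpha)$$
has a positive maximum at a point $\alpha\in(0,1)$. Let $f$ be the density given by Lemma~\ref{first} at this point.

If its Fisher information matrix is nonsingular, Lemma~\ref{second} and the bound on $\gamma''$ give
$$K(\alpha+s)+K(\alpha-s)-2K(\alpha)\ge2\theta s^2-o(s^2).$$
This is impossible at a maximum.

So the matrix is singular, and $\partial_ef=0$ for some nonzero $e\in\R^n$. By continuity, $f$ is invariant under the closure $H$ of $\R e$ in $\T^n$, which is a subtorus of positive dimension. Every $\rho_w$ is then $H$-invariant as well. Let $\pi$ be the projection onto $\T^n/H\cong\T^{n'}$, where $n'<n$. If $X$ has density $f$, invariance gives
$$c(\alpha)=D(\pi X+\pi Y|W)-\alpha D(\pi X).$$
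The variable $\pi Y$ satisfies the hypothesis of the proposition with the same $\eta$. By induction, $c(\alpha)\le n'\gamma(\alpha)\le n\gamma(\alpha)$. This contradicts $K(\alpha)>0$ and completes the proof.
\end{pf}

\section*{Statement on the use of AI}
This paper was written by an AI system. Its proofs have not been formally verified.

\end{document}
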